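# Widmer's criterion for the Northcott property from one trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widmer proved that the union of a tower of number fields has the Northcott property if the relative discriminants in the tower grow fast enough. The existing proofs rest on Silverman's lower bound for the height. We give a half-page proof that does not assume this bound. It consists of a one-line trace identity and the triangle inequality for two numbers.

## 1. Introduction

Let $H$ be the absolute multiplicative Weil height on $\overline{\mathbb Q}$. Following Bombieri and Zannier [BZ], a set of algebraic numbers has the *Northcott property* if, for every $X$, it contains only finitely many $\alpha$ with $H(\alpha)\le X$. Write $D_{M/F}$ for the relative discriminant of an extension $M/F$ of number fields.

**Theorem** (Widmer [W1, Theorem 3]). *Let $K_0\subsetneq K_1\subsetneq K_2\subsetneq\cdots$ be number fields, and put*

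$$
A_i=\inf_{K_{i-1}\subsetneq M\subseteq K_i}\ N_{K_{i-1}/\mathbb Q}\big(D_{M/K_{i-1}}\big)^{\frac1{[M:K_0][M:K_{i-1}]}},
$$

*where $M$ runs over intermediate fields. If $A_i\to\infty$, then $L=\bigcup_iK_i$ has the Northcott property.*

**Previous proofs.** The proof in [W1] quotes an inequality of Silverman [S, Theorem 2], which carries all the difficulty. For $M=F(\alpha)$ and $m=[M:F]\ge2$, it gives

$$
N_{F/\mathbb Q}(D_{M/F})^{1/[M:\mathbb Q]}\le m\,H(\alpha)^{2(m-1)}. \tag{1}
$$

For $F=\mathbb Q$, short proofs of bounds of this type were given by Roy and Thunder [RT, Lemmas 1 and 2] and by Ruppert [R, Proposition 1]. That case does not suffice here, because $F$ must run through the tower. Another proof over a general base field is due to Ellenberg and Venkatesh [EV, Lemma 2.2].

The simplest complete proof of the Theorem that I know is Widmer's later one [W2, §§1–2]. It shortens the deduction from (1) to a few lines. It proves (1) by extending the Roy–Thunder argument, using heights on $\mathbb P^{m-1}$, discriminants of ideals and Hadamard's inequality.

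**What is new.** The contribution of this note is a simpler proof of the same Theorem. The definition of $A_i$ takes an $m$-th root, so the factor $m$ in (1) may be replaced by $2^{m-1}$ at no cost. We can therefore compare $\alpha$ with its conjugates one at a time, and no determinant has to be estimated. The link with ramification comes straight from the definition of the different. The complete proof is in §3, and §4 compares it with [W2].

**Credit.** The ingredients are classical. Identity (3) below is the Euler–Lagrange interpolation identity behind Dedekind's theorem that the different divides $f'(\alpha)$, for an *integral* generator $\alpha$ with minimal polynomial $f$ (see [N, III, §2]). We apply it to an arbitrary generator and keep track of denominators. A related description of the inverse different of the ring of a binary form is due to Simon and to Wood; see [Wo, Theorem 2.4]. Step 2 below is the usual Liouville estimate, and Step 3 is Widmer's deduction.

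## 2. Definitions and two textbook facts

Let $E$ be a number field of degree $n$. For a nonzero fractional ideal $\mathfrak a$ of $E$, put

$$\|\mathfrak a\|=N_{E/\mathbb Q}(\mathfrak a)^{1/n}.$$

This is multiplicative, and $\mathfrak a\subseteq\mathfrak b$ implies $\|\mathfrak a\|\ge\|\mathfrak b\|$. It does not change when $\mathfrak a$ is extended to a larger number field, and we use the same symbol for an ideal and its extension.

Write $(x)=x\mathcal O_E$ and $(1,x)=\mathcal O_E+x\mathcal O_E$. With $\tau$ running over the $n$ embeddings $E\to\mathbb C$, we have

$$
\|(x)\|=\prod_\tau|\tau x|^{1/n}\quad(x\ne0),
\qquad
H(x)=\frac1{\|(1,x)\|}\prod_\tau\max(1,|\tau x|)^{1/n}. \tag{2}
$$

The second formula is the definition of the height, with the finite places collected in the first factor. The height does not depend on $E$, it is at least $1$, and conjugate numbers have the same height.

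The *different* $\mathfrak D=\mathfrak D_{M/F}$ is the ideal of $\mathcal O_M$ defined by

$$\mathfrak D^{-1}=\{x\in M:\operatorname{Tr}_{M/F}(x\mathcal O_M)\subseteq\mathcal O_F\}.$$

We use two textbook facts.

**(A)** *The discriminant is the norm of the different* [N, III, (2.9)]. Hence

$$\|\mathfrak D_{M/F}\|=N_{F/\mathbb Q}(D_{M/F})^{1/[M:\mathbb Q]}.$$

This says only that both ideals have absolute norm $[\mathfrak D^{-1}:\mathcal O_M]$. Indeed, locally over $\mathcal O_F$, the matrix $(\operatorname{Tr}\omega_i\omega_j)$ expresses a basis $(\omega_i)$ of $\mathcal O_M$ in the dual basis of $\mathfrak D^{-1}$.

**(B)** *Every number field has the Northcott property* [BG, Theorem 1.6.8]. Indeed, if $\alpha$ has degree $d$, the coefficients of its minimal polynomial over $\mathbb Z$ are at most $(2H(\alpha))^d$ in absolute value.

## 3. The proof

Let $F$ be a number field, and let $M=F(\alpha)$ have degree $m\ge2$ over $F$ and different $\mathfrak D$. Let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_m$ be the $F$-embeddings of $M$ into $\overline{\mathbb Q}$. Put $\alpha_j=\sigma_j\alpha$ and $E=F(\alpha_1,\dots,\alpha_m)$.

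**Step 1: the trace identity.** Let

$$g(T)=\prod_{j=2}^m(T-\alpha_j)=\sum_{k=0}^{m-1}c_kT^k.$$

Since $g$ vanishes at $\alpha_2,\dots,\alpha_m$, every $x\in M$ satisfies

$$
x\,g(\alpha)=\sum_{j=1}^m\sigma_j(x)\,g(\alpha_j)=\sum_{k=0}^{m-1}c_k\operatorname{Tr}_{M/F}(x\alpha^k). \tag{3}
$$

Let $x$ lie in the fractional ideal $\mathfrak D^{-1}(1,\alpha)^{-(m-1)}$ of $M$. Then $x\alpha^k\in\mathfrak D^{-1}$ for $0\le k\le m-1$, so the traces in (3) lie in $\mathcal O_F$. Expanding $g$ shows that every $c_k$ lies in the fractional ideal $\prod_{j\ge2}(1,\alpha_j)$ of $E$. By (3), so does $x\,g(\alpha)$. As this holds for all such $x$,

$$
\prod_{j=2}^m(\alpha-\alpha_j)=g(\alpha)\ \in\ \mathfrak D\,(1,\alpha)^{m-1}\prod_{j=2}^m(1,\alpha_j). \tag{4}
$$

**Step 2: the triangle inequality.** Since $g(\alpha)\ne0$, we may take norms in (4). Using (2) and $|z-w|\le2\max(1,|z|)\max(1,|w|)$, we get

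$$
\|\mathfrak D\|\ \le\ \prod_{j=2}^m\frac{\|(\alpha-\alpha_j)\|}{\|(1,\alpha)\|\,\|(1,\alpha_j)\|}\ \le\ \prod_{j=2}^m2H(\alpha)H(\alpha_j)\ =\ \big(2H(\alpha)^2\big)^{m-1}. \tag{5}
$$

**Step 3: the tower.** Suppose that $\alpha\in K_i\setminus K_{i-1}$ and $H(\alpha)\le X$. Take $F=K_{i-1}$ and $M=F(\alpha)$, so that $K_{i-1}\subsetneq M\subseteq K_i$. By (A) and (5),

$$
A_i\le\|\mathfrak D\|^{[K_0:\mathbb Q]/m}\le(2X^2)^{[K_0:\mathbb Q]}.
$$

Since $A_i\to\infty$, this bounds $i$ in terms of $X$. So all elements of $L$ of height at most $X$ lie in a single number field of the tower. By (B) there are finitely many of them. $\blacksquare$

## 4. Comparison with the earlier proof

The proof in [W2] shares Step 3 and fact (B) with ours. Before that point, it does the following.

1. It writes $\alpha=\omega_1/\omega_0$ with $\omega_0,\omega_1$ integral, and passes to the height of the point of $\mathbb P^{m-1}$ with coordinates $\omega_0^{m-1-k}\omega_1^k$.
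2. It introduces the discriminant of the ideal $\mathfrak A$ generated by these coordinates, and quotes the formula $D_{M/F}(\mathfrak A)=D_{M/F}\,N_{M/F}(\mathfrak A)^2$.
3. It groups the complex embeddings of $M$ by their restrictions to $F$, and forms an $m\times m$ matrix for each group.
4. It bounds the determinant of each matrix by Hadamard's inequality.

Our proof has no counterpart to items 1 and 3. Item 2 is replaced by (A) and Step 1. Item 4 becomes the triangle inequality for two complex numbers. Neither of the facts we quote relates heights to ramification; that relation is proved in full in Steps 1 and 2.

The only price is that (5) has $2^{m-1}$ where (1) has $m$, so we do not recover Silverman's constant for $m>2$. This does not affect the Theorem. In fact [W1] and [W2] weaken the right side of (1) before using it, to $(4H(\alpha)^2)^{m-1}$ and $(4H(\alpha)^2)^m$ respectively, and (5) is stronger than both.

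## 5. The refined criterion and the main examples

This section is not needed for the Theorem. It shows that (5) also gives Widmer's later refinement and his main examples directly.

For an extension $M/K$ of number fields, [W2] defines

$$
\gamma(M/K)=\sup_{F\supseteq K}N_{F/\mathbb Q}(D_{MF/F})^{\frac1{[MF:\mathbb Q][MF:F]}},
$$

where $F$ runs over number fields.

**Corollary 1** ([W2]). *Let $L$ be an algebraic extension of a number field $K$. Suppose that, for every $Y$, only finitely many number fields $M$ with $K\subseteq M\subseteq L$ satisfy $\gamma(M/K)\le Y$. Then $L$ has the Northcott property.*

*Proof.* By (A) and (5), $\gamma(K(\alpha)/K)\le2H(\alpha)^2$; fields $F$ containing $\alpha$ contribute only $1$ to the supremum. So the elements of $L$ of height at most $X$ lie in finitely many number fields, and (B) applies. $\blacksquare$

**Corollary 2** ([W1, Theorem 4]). *Let $K$ be a number field. For $i\ge1$, let $p_i$ be a prime and let $\beta_i$ be a root of a $p_i$-Eisenstein polynomial in $\mathbb Z[T]$ of degree $d_i$. Suppose that $p_i^{1/d_i}\to\infty$ and that, for all large $i$, the prime $p_i$ is unramified in $\mathbb Q(\beta_j)$ for every $j<i$. Then $K(\beta_1,\beta_2,\dots)$ has the Northcott property.*

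*Proof.* Put $K_i=K(\beta_1,\dots,\beta_i)$ and let $i$ be large. Since $p_i\to\infty$, the prime $p_i$ is unramified in $K$, and hence in the compositum $F=K_{i-1}$. The polynomial of $\beta_i$ is therefore Eisenstein at every prime of $F$ above $p_i$, so these primes are totally ramified in $K_i$.

Let $\alpha\in K_i\setminus F$, $M=F(\alpha)$ and $m=[M:F]\le d_i$. Then $p_i\mathcal O_M=\mathfrak b^m$ with $\mathfrak b$ a product of distinct primes, each of ramification index $m$ over $F$. If a prime $\mathfrak P$ has ramification index $e$, then $\mathfrak P^{e-1}$ divides the different [N, III, (2.6)]. Thus

$$\|\mathfrak D_{M/F}\|\ge\|\mathfrak b\|^{m-1}=p_i^{(m-1)/m}.$$

Now (5) gives $2H(\alpha)^2\ge p_i^{1/m}\ge p_i^{1/d_i}$. A bound on $H(\alpha)$ therefore bounds $i$, and (B) applies. $\blacksquare$

In particular, let $p_1<p_2<\cdots$ be primes, let $d_i$ be positive integers, and let $\beta_i^{d_i}=p_i$. Then $K(\beta_1,\beta_2,\dots)$ has the Northcott property if and only if $p_i^{1/d_i}\to\infty$, as in [W1, Corollary 2].

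The condition is necessary because the $\beta_i$ are distinct and $H(\beta_i)=p_i^{1/d_i}$. Conversely, it implies $d_j<p_j$ for all large $j$. So for large $i$, the prime $p_i$ exceeds every $p_j$ and $d_j$ with $j<i$. Only primes dividing $d_jp_j$ can ramify in $\mathbb Q(\beta_j)$, so Corollary 2 applies.
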